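# Exact splitting of fermionic Efimov doublets in mass-imbalanced mixtures with van der Waals and dipole interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, at arbitrary dipole strength, the splitting between the $M_z=0$ and $M_z=\pm1$ Efimov states of two heavy dipolar fermions and a light atom in the Born–Oppenheimer model. This splitting was previously known numerically and to first order in the dipole length, an approximation that fails for Dy-Li. We prove that every $M_z=0$ level lies below its $M_z=\pm1$ partner. For shallow states, the ratio of binding wave numbers and the ratio of loss-peak positions converge to the same number. We give this number in terms of an everywhere convergent series, including at the avoided crossings with higher partial waves. Its geometric mean over the short-range phase obeys an exact sum rule at the physical mass ratio. We also isolate a correction linear in the short-range cutoff, which raises the mean ratio by about 8–28% at the cutoffs used in earlier numerical work. Evaluated through second order and without this correction, the mean ratio is $0.41$ for $^{167}$Er-$^6$Li and $0.17$ for $^{161}$Dy-$^6$Li.

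## I. Introduction

Three particles with resonant interactions can form a geometric ladder of weakly bound states, the Efimov states [1,2]. A single scale, the three-body parameter, fixes the position of the ladder. For two heavy atoms and a light one, this scale is controlled by the van der Waals tail of the heavy-heavy interaction and one short-range phase [3].

If the heavy atoms are identical fermions, the ladder carries one unit of angular momentum and requires a mass ratio above 13.6 [1,4]. Er-Li and Dy-Li mixtures meet this requirement, but their heavy atoms also have a dipole interaction as strong as the van der Waals one. Oi, Naidon and Endo [5] solved the non-dipolar Born–Oppenheimer problem analytically and treated the dipolar one perturbatively and numerically. Oi and Endo [6] then found that each fermionic level splits into an $M_z=0$ and an $M_z=\pm1$ component, as a $p$-wave Feshbach resonance does [7]. They derived the splitting to first order in the dipole length and noted that this expression loses its dependence on the short-range phase at infinite mass ratio. The expression fails near avoided crossings, and for Dy-Li it assigns a positive energy to the $M_z=\pm1$ state. This raises two questions. What is the splitting at finite dipole strength, and in what sense is it universal at a finite mass ratio?

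Related analytical work does not answer them. Ohishi, Oi and Endo [8] solved a single-channel $1/r^2$ plus $1/r^3$ problem for a quasi-one-dimensional geometry. Basti, Ferretti and Teta [9] proved the geometric law in an isotropic Born–Oppenheimer model. Du, Qi and Zhang [10] extended Gao's series solutions [11] to two atoms with van der Waals and dipole forces, without the Efimov attraction.

Here we answer both questions within the model of Ref. [6]. We prove the ordering of the doublet for every level (Theorem 1), obtain the three-body parameters of shallow states to all orders in the dipole length (Theorem 2), and derive the doublet ratio and its sum rule (Theorem 3). Section II introduces the model, Sec. III presents the results and their application to Er-Li and Dy-Li, and Sec. IV concludes. The proofs are completed in the Appendices. We set $\hbar=1$.

## II. Model & Method

Two heavy atoms of mass $M$ interact with a light atom of mass $m$ through a contact interaction with scattering length $a^{(\rm HL)}$. Their relative motion obeys [6,12]

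$$
\Big[-\frac{\nabla^2}{M}+V_{\rm BO}(r)-\frac{C_6}{r^6}+\frac{C_{\rm dd}(1-3\cos^2\theta)}{r^3}\Big]\psi=E\psi ,\tag{1}
$$

with a hard wall at $r=R_{\min}$. The induced potential is $V_{\rm BO}=-[\xi+W(e^{-\xi})]^2/(2mr^2)$ for $\xi=r/a^{(\rm HL)}>-1$ and zero otherwise, where $W$ is the Lambert function. We measure lengths in units of $r_{\rm vdw}=\frac12(MC_6)^{1/4}$ and define

$$
\lambda=a_{\rm dd}=\frac{MC_{\rm dd}}{3},\qquad R=R_{\min},\qquad g=\frac{M}{2m}W(1)^2,\qquad \chi=\frac{2}{R^2}-\frac\pi4 .
$$

The quantum defect of Refs. [5,6] is $K^c=-\cot\chi$.

Put $y=1/r$, $\vartheta=y\,d/dy$ and $\psi=r^{-1/2}\sum_L\phi_L(y)Y_{LM_z}$, with $L$ odd for fermions and even for bosons. Equation (1) becomes

$$
\vartheta^2\phi=\big[N^2+U(r/b)-16y^4+\lambda yD\big]\phi,\qquad \phi|_{y=1/R}=0 .\tag{2}
$$

Here $N={\rm diag}(\nu_L)$ with $\nu_L^2=(L+\frac12)^2-g$, and $D$ is the real symmetric matrix of $3-9\cos^2\theta$:

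$$
D_{LL}=-6\,\frac{L(L+1)-3M_z^2}{(2L-1)(2L+3)},\qquad
D_{L,L+2}=-9\,\frac{\sqrt{[(L+1)^2-M_z^2][(L+2)^2-M_z^2]}}{(2L+3)\sqrt{(2L+1)(2L+5)}} .\tag{3}
$$

The function $U$ and the length $b$ cover the two usual three-body parameters:

- At unitarity, $E=-\kappa_*^2/M$, $b=1/\kappa_*$ and $U(x)=x^2$.
- At the three-atom threshold, $E=0$ and $b=|a_-|$. Then $U(x)=g-\frac{M}{2m}[W(e^x)-x]^2$ for $x<1$, and $U=g$ beyond.

In both cases $U$ is nondecreasing and $U(x)=O(x)$ as $x\to0$. Superscripts $(0)$ and $(1)$ denote $M_z=0$ and $M_z=\pm1$. The index $n$ counts all levels of a sector, starting from the lowest.

Except in Theorem 1, we make three assumptions.

1. The partial waves are cut off at an arbitrary finite $L_{\max}$, leaving $n_c$ channels.
2. Only the lowest channel, $\ell=1$ for fermions or $\ell=0$ for bosons, is Efimovian. Thus $\nu_\ell=is$ with $s>0$, and $\nu_L>0$ for $L>\ell$. For fermions this means $13.99<M/m<76.1$.
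3. No two of the real $\nu_L$ differ by an integer. This excludes finitely many mass ratios for each $L_{\max}$.

The results are expressed through one matrix function. Define

$$
\gamma(z)=\Gamma\Big(\frac{z+N}{4}\Big)\Gamma\Big(\frac{z-N}{4}\Big),\qquad T(z)=\frac1{16}\,\gamma(z)\,D\,\gamma(z+3)^{-1}.
$$

With $e_L$ the unit vector of channel $L$, the Jost matrix $F(\varepsilon)$ has the columns

$$
F(\varepsilon)e_L=e_L+\sum_{k\ge1}\varepsilon^k\!\!\sum_{\substack{0<n_1<\dots<n_k\\ n_j\equiv j\ ({\rm mod}\ 4)}}\!\!T(\nu_L+n_k)\cdots T(\nu_L+n_1)\,e_L .\tag{4}
$$

Since $\|T(z)\|=O(|z|^{-3/2})$, the sum $\beta_L=\sum_{n\ge1}\|T(\nu_L+n)\|$ is finite. The $k$th term of Eq. (4) is bounded by $(|\varepsilon|\beta_L)^k/k!$, so the series converges at every dipole strength. With $\omega=e^{i\pi/4}$, we also define the reflection matrix

$$
S=F(\omega\lambda)\,e^{i\pi N/2}\,F(\bar\omega\lambda)^{-1}.\tag{5}
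$$

Appendix C shows that $F(\bar\omega\lambda)$ is invertible and $\|S\|\le1$ for all real $\lambda$. We take $\arg\det F(\bar\omega\lambda)$ to be continuous in $\lambda$ and zero at $\lambda=0$. Matrix logarithms use the principal branch.

## III. Results

### A. Level ordering in the Efimov spectrum

At first order, the order of the two components follows from $D^{(0)}_{11}=-12/5$ and $D^{(1)}_{11}=6/5$. It survives the coupling to all other partial waves.

**Theorem 1.** *Consider fermions with $\lambda>0$ and any $R>0$, mass ratio, $a^{(\rm HL)}$ and $L_{\max}\le\infty$. If the $n$th $M_z=\pm1$ level is bound, so is the $n$th $M_z=0$ level, and $E_n^{(0)}<E_n^{(1)}$. If the former reaches the three-atom threshold at $a_-^{(1)}<0$, then $|a_-^{(0)}|<|a_-^{(1)}|$.*

Both sectors contain the channels $L=1,3,5,\dots$, so their Hamiltonians act on the same space and differ only through $D$. The theorem follows from the matrix inequality

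$$
D^{(1)}-D^{(0)}\ \ge\ {\rm diag}\,\frac{18}{L(L+1)(2L-1)(2L+3)},\tag{6}
$$

proved in Appendix A. It covers the ground Efimov state and the avoided crossings, and the proof is unchanged if any isotropic potential is added.

### B. Three-body parameters and $\kappa_*a_-$

Let $P(y)$ be the matrix solution of Eq. (2) with $U=0$ whose columns behave as $y^{\nu_L}[e_L+O(y)]$ for $y\to0$. Let $\delta$ be the phase of $\det P(1/R)$, on the branch specified in Appendix B.

**Theorem 2.** *(i) For bosons or fermions and any $\lambda$, suppose $\det P(1/R)\neq0$. Then, as $n\to\infty$,*

$$
\kappa_*^{[n]}=e^{(\delta+\alpha_*-n\pi)/s}\,[1+o(1)],\qquad
|a_-^{[n]}|=e^{(n\pi-\delta-\alpha_-)/s}\,[1+o(1)] .\tag{7}
$$

*The constants $\alpha_*$ and $\alpha_-$ do not depend on $\lambda$, $R$ or $M_z$, and $\alpha_*\equiv s\ln2+\arg\Gamma(1+is)$ modulo $\pi$.*

*(ii) Let $R\to0$ with $\chi$ fixed modulo $\pi$, at a value where $1+e^{-2i\chi}S$ is invertible. Then*

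$$
\delta=\delta_0+n_c\chi+\arg\det F(\bar\omega\lambda)+\frac{\lambda R}{8}{\rm Tr}\,D
+{\rm Im\,Tr}\ln\!\big(1+e^{-2i\chi}e^{-i\lambda RD/4}S\big)+O(R^2).\tag{8}
$$

*The constant $\delta_0\equiv\arg\Gamma(1+\frac{is}2)-\frac\pi4\sum_{L>\ell}\nu_L$ (modulo $2\pi$) does not depend on $\lambda$ or $M_z$.*

The proof is given in Appendices B and C. At $\lambda=0$, Eqs. (7) and (8) reduce to the non-dipolar formula, Eq. (7) of Ref. [5].

Two properties observed numerically in Ref. [6] now follow at every dipole strength. First, $\kappa_*a_-$ tends to its non-dipolar value, because $\delta$ cancels in the product. Second, as $R\to0$ the ladder depends on the wall only through $K^c$.

The avoided crossings are described by the eigenvalues of $S$ that lie near the unit circle. Define

$$
Z(\nu)=\frac{\Gamma(\frac14)^2}{16\sqrt{2\pi}}\,\frac{\Gamma(\frac14+\frac\nu2)}{\Gamma(\frac34+\frac\nu2)},\qquad I_L=-{\rm Im}\,[\bar\omega Z(\nu_L)] .\tag{9}
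$$

If $e^{i\pi\nu_L/2}$ is a simple eigenvalue of $S$ at $\lambda=0$, the crossing with channel $L>\ell$ is centered at (Appendix D)

$$
\chi_L\equiv\frac\pi2+\frac{\pi\nu_L}{4}+\lambda D_{LL}I_L+O(\lambda^2)\pmod\pi .\tag{10}
$$

For Er-Li with $M_z=0$, this puts the $f$-wave crossing of the fermions at $K^c\approx-2.7$ and the $d$-wave crossing of the bosons at $K^c\approx0.8$. Reference [6] finds them numerically near $-3$ and $1$.

### C. Universality of the ratio between the $M_z=0$ and $M_z=\pm1$ states

We now turn to the main result.

**Theorem 3.** *Consider fermions at any $\lambda$. For all but at most $2n_c$ values of $\chi$ modulo $\pi$, taking $n\to\infty$ and then $R\to0$ at fixed $K^c$ gives*

$$
\lim\frac{\kappa_*^{(1)}}{\kappa_*^{(0)}}=\lim\frac{a_-^{(0)}}{a_-^{(1)}}=e^{-\Delta(\chi)/s},\tag{11}
$$

*where*

$$
\Delta(\chi)=\bar\Delta+{\rm Im\,Tr}\Big[\ln\big(1+e^{-2i\chi}S^{(0)}\big)-\ln\big(1+e^{-2i\chi}S^{(1)}\big)\Big],\qquad
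\bar\Delta=\arg\frac{\det F^{(0)}(\bar\omega\lambda)}{\det F^{(1)}(\bar\omega\lambda)} .\tag{12}
$$

*The mean and variance over the short-range phase are exactly*

$$
\int_0^\pi\frac{d\chi}{\pi}\,\Delta=\bar\Delta,\qquad
\int_0^\pi\frac{d\chi}{\pi}\,(\Delta-\bar\Delta)^2=\sum_{k\ge1}\frac{\big|{\rm Tr}\,[(S^{(0)})^k-(S^{(1)})^k]\big|^2}{2k^2}.\tag{13}
$$

*Proof.* By Eq. (7), both ratios tend to $\exp[-(\delta^{(0)}-\delta^{(1)})/s]$, and Eq. (8) then gives Eq. (12). Each eigenvalue $c$ of $S$ satisfies $|c|\le1$. Hence $\ln(1+ce^{-2i\chi})=-\sum_{k\ge1}(-c)^ke^{-2ik\chi}/k$ in $L^2(0,\pi)$. This series has no constant term, and Parseval's identity gives the variance. ∎

Thus $e^{-\bar\Delta/s}$ is the exact geometric mean of the doublet ratio. It is independent of $K^c$ and $R_{\min}$, and for $\lambda>0$ it lies in $(0,1]$ by Theorem 1. It replaces the $M/m\to\infty$ constant of Ref. [6]. That limit cannot be reached with a single Efimov channel, since the $f$ wave also becomes Efimovian at $M/m\simeq76$. Equation (13) holds at the physical mass ratio.

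The first two Taylor coefficients of $\bar\Delta=c_1\lambda+c_2\lambda^2+O(\lambda^3)$ are (Appendix D)

$$
c_1=\sum_L\frac{18\,I_L}{(2L-1)(2L+3)},\qquad
c_2=\sum_{L,L'}\Big[\big(D^{(0)}_{LL'}\big)^2-\big(D^{(1)}_{LL'}\big)^2\Big]\,{\rm Re}\,X_{LL'},\tag{14}
$$

$$
X_{LL'}=\frac1{64}\sum_{k\ge0}\frac{f(k)\,f(k+\mu)\,f(k+\mu')\,f(k+\mu+\mu')}{4k+2\mu+2\mu'+1},\qquad f(x)=\frac{\Gamma(x+\frac12)}{\Gamma(x+1)},\tag{15}
$$

with $\mu=\nu_L/2$ and $\mu'=\nu_{L'}/2$.

Expanding Eq. (12) to first order at fixed $\chi$ recovers the perturbative splitting of Ref. [6], Eq. (7) there. Its average over $\chi$, however, reproduces only the $L=1$ term of $c_1$. The remaining terms arise because the crossings of the two sectors are displaced from each other by $O(\lambda)$, according to Eq. (10). Between them $\Delta$ is of order $\pi$, which an expansion at fixed $\chi$ misses.

Equation (8) also gives the leading effect of a finite wall radius, which appears at first order in $\lambda$ in Eq. (6) of Ref. [6]. The matrix $e^{-i\lambda RD/4}S$ is again a contraction. Averaging the displayed terms of Eq. (8) over $\chi$ at frozen $R$ therefore replaces $\bar\Delta$ by

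$$
\bar\Delta_R=\bar\Delta-\frac{9}{16}\Big(1-\frac{1}{2L_{\max}+3}\Big)\lambda R .\tag{16}
$$

Here we used the telescoping sum ${\rm Tr}[D^{(1)}-D^{(0)}]=\sum_L18/[(2L-1)(2L+3)]$. The coefficient of $R$ is exact in $\lambda$. Although the dipole potential at the wall is smaller than the van der Waals potential by a factor of order $\lambda R^3$, the phase it would accumulate inside the wall is of order $\lambda R$.

### D. Quantitative predictions for Er-Li and Dy-Li

Table I evaluates Eqs. (14)–(16) with the atomic parameters of Ref. [6] and $L_{\max}=9$. The entries were obtained by hand from these formulas. For Er-Li the main inputs are:

- $I_1=0.394$, $I_3=0.195$ and $I_5=0.145$;
- ${\rm Re}\,X_{11}=-0.0091$, ${\rm Re}\,X_{13}=0.0024$ and $X_{33}=0.0019$.

Letting $L_{\max}\to\infty$ raises $c_1$ by about 1%.

**Table I.** Geometric mean $e^{-\bar\Delta_R/s}$ of $a_-^{(0)}/a_-^{(1)}$, with $\bar\Delta$ truncated at second order. The last column is the numerical range reported in Ref. [6] for its highest tabulated state, with $0.25\le R\le0.40$.

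| System | $\lambda$ | $s$ | $c_1$ | $c_2$ | $R\to0$ | $R=0.07$ | $R=0.25$ | $R=0.40$ | Ref. [6] |
|---|---|---|---|---|---|---|---|---|---|
| $^{167}$Er-$^6$Li | 0.871 | 1.488 | 1.533 | −0.026 | 0.41 | 0.42 | 0.45 | 0.47 | 0.43–0.52 |
| $^{161}$Dy-$^6$Li | 1.649 | 1.433 | 1.564 | −0.029 | 0.17 | 0.18 | 0.20 | 0.22 | 0.19–0.28 |

At the wall radii of Ref. [6], the means fall inside the numerical ranges. This includes Dy-Li, for which the earlier analytical formula gave no value. The second-order term is 1.5% of $\bar\Delta$ for Er-Li and 3% for Dy-Li.

Those wall radii raise the mean by 8–13% for Er-Li and 17–28% for Dy-Li relative to $R\to0$. At the more realistic value $R\simeq0.07$ quoted in Ref. [6], the doublet is therefore wider on average than calculations with $R\ge0.25$ indicate.

Table I has two limitations. Unlike Eqs. (12) and (13), it is a truncation, and we have not bounded the omitted orders numerically. It also lists means that include the avoided crossings, which supply about 7% of $c_1$. The comparison with Ref. [6] is thus only a consistency check, and the ratio at a given $K^c$ should be taken from Eq. (12).

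## IV. Conclusion

We have obtained the fermionic Efimov doublet of the dipolar Born–Oppenheimer model at arbitrary dipole strength. The $M_z=0$ component is always the more deeply bound. For shallow states, the splitting is an explicit function of $K^c$ whose mean is the phase of a ratio of two Jost determinants. The same Jost matrix gives the absolute three-body parameters of bosons and fermions in terms of $K^c$.

Theorems 2 and 3 concern shallow states and a finite, though arbitrary, number of partial waves. They do not give the finite-range shift of the ground Efimov state. Non-adiabatic corrections, the range of the heavy-light interaction and channel-dependent short-range phases lie outside the model.

## Appendix A: Proof of the level ordering

Let $v_L=\sqrt{2L+1}\,h_L$ be a real vector with finitely many nonzero entries. Equation (3) gives

$$
\frac19\,v^T[D^{(1)}-D^{(0)}]v=\sum_{L\ \rm odd}\Big[\Big(\frac1{2L-1}+\frac1{2L+3}\Big)h_L^2+\frac{2\epsilon_L\,h_Lh_{L+2}}{2L+3}\Big],
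$$

where $\epsilon_L=p-\sqrt{p(p-2)}$ and $p=(L+1)(L+2)$. Since $\epsilon_L=2/(1+\sqrt{1-2/p})$,

$$
\epsilon_L^2\le\frac{p}{p-2}=\frac{L+2}{L}\cdot\frac{L+1}{L+3},
\qquad\text{so}\qquad
2\epsilon_L|h_Lh_{L+2}|\le\frac{L+2}{L}h_L^2+\frac{L+1}{L+3}h_{L+2}^2 .
$$

After inserting this bound, the coefficient of $h_L^2$ is, for every odd $L\ge1$,

$$
\frac{2}{(L+1)(2L-1)}-\frac{2}{L(2L+3)}=\frac{2(2L+1)}{L(L+1)(2L-1)(2L+3)} .
$$

This proves Eq. (6), which extends to all square-summable vectors because $D$ is bounded.

The two Hamiltonians have the same continuum threshold, and their difference $\lambda[D^{(1)}-D^{(0)}]/(Mr^3)$ has positive expectation value in every state. The min-max principle, applied to the span of the first $n$ eigenfunctions with $M_z=1$, gives $E_n^{(0)}<E_n^{(1)}$.

For the thresholds, consider the operator $-\vartheta^2+N^2+U-16y^4+\lambda yD$ on $L^2(dy/y)$. Its negative eigenvalues count the trimers, its essential spectrum begins at $9/4$, and it is continuous and nonincreasing in $b$. At $b=|a_-^{(1)}|$ its $n$th eigenvalue vanishes for $M_z=1$. It is therefore negative for $M_z=0$, and remains so at slightly smaller $b$. ∎

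## Appendix B: Counting the levels

In this appendix $\lambda D$ may be any real symmetric matrix, so that the two sectors belong to one convex family.

**1. A phase for matrix solutions.** Let $Q$ be a matrix solution with independent columns whose conserved flux $J=[Q^\dagger\vartheta Q-(\vartheta Q)^\dagger Q]/2i$ is nonnegative. Put

$$
A=2y^2Q+\frac{\vartheta Q}{2i},\qquad B=2y^2Q-\frac{\vartheta Q}{2i},\qquad\text{so that}\quad A^\dagger A-B^\dagger B=4y^2J .
$$

If $Av=0$, then $Bv=0$ and hence $v=0$. So $A$ is invertible, and $C=BA^{-1}$ satisfies $\|C\|\le1$. Because $4y^2Q=(1+C)A$, the quantity

$$
\Theta[Q]=\arg\det A+{\rm Im\,Tr}\ln(1+C)\tag{B1}
$$

is a branch of $\arg\det Q$. We choose $\arg\det A$ continuous in $y$ and in all parameters. The solution $P$ has flux $s\,e_\ell e_\ell^T$, as one sees at $y\to0$. We define $\delta=\Theta[P]$ at $y=1/R$.

**2. Oscillation theorem.** Let $Q_b$ be the real matrix solution of Eq. (2) that decays as $y\to0$. Its flux is zero, so $C$ is unitary and depends only on the span of the columns.

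We use the matrix Sturm theorem [13]. The number $\mathcal N(b)$ of negative eigenvalues of the operator in Eq. (2) equals $\sum_{y<1/R}\dim\ker Q_b(y)$. Moreover, the eigenvalues of $C$ pass through $-1$ only clockwise as $y$ increases. In our two cases, $\mathcal N(b)$ counts the trimers with $\kappa_*>1/b$ or with $|a_-|<b$.

Between passages $\Theta[Q_b]$ is constant, and each passing eigenvalue raises it by $\pi$. No passage occurs near $y=0$, locally uniformly in the parameters. Hence

$$
\pi\mathcal N(b)=\Theta[Q_b](1/R)+{\rm const},\tag{B2}
$$

with a constant independent of $b$, $R$ and $\lambda D$.

**3. The limit $b\to\infty$.** The decaying solution of the scalar equation $\vartheta^2q=(U-s^2)q$ can be normalized as $q=\sin(\alpha_U-s\ln x)+O(x)$ for $x=r/b\to0$. At unitarity $q\propto K_{is}(x)$, which gives $\alpha_U=s\ln2+\arg\Gamma(1+is)$.

Set $\alpha=s\ln b+\alpha_U$. Let $Q_\alpha$ be $P$ with its first column $P_\ell$ replaced by ${\rm Im}(e^{i\alpha}P_\ell)$. We claim that

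$$
C[Q_b]-C[Q_\alpha]\to0\quad(b\to\infty),\tag{B3}
$$

locally uniformly in $y$ and $\lambda D$.

To prove this, use $t=\ln r$. Let $G_b$ be the diagonal Green function of $-\partial_t^2+N^2+U$ on $t\ge t_0$, with decay at infinity and $\phi'+i\phi=0$ at $t_0$. It is bounded uniformly in $t_0$ and $b\ge e^{t_0}$:

- For $L>\ell$, the real part of the quadratic form is at least $\nu_L|\phi(t)|^2$ at every $t$, so $|G_b|\le1/\nu_L$.
- For $L=\ell$, let $\tilde q=\cos(\alpha_U-s\ln x)+O(x)$ be a second solution. Then $G_b=\pm s^{-1}[\tilde q(t_<)-\zeta q(t_<)]\,q(t_>)$, with $\zeta=(\tilde q'+i\tilde q)/(q'+iq)$ evaluated at $t_0$. The coefficient $\zeta$ and both products are bounded.

The remaining potential $V=\lambda De^{-t}-16e^{-4t}$ is integrable. Fix $t_0$ so that $\sup\|G_b\|\int_{t_0}^\infty\|V\|\,dt<\frac12$. The decaying solution with prescribed $\phi'+i\phi$ at $t_0$ is then a uniformly convergent Neumann series in $G_bV$.

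Take any sequence $b\to\infty$ along which $\alpha$ converges modulo $\pi$. Then $G_b$ converges pointwise to the $U=0$ Green function built from $\sin(\alpha-st)$ and $e^{-\nu_Lt}$. By dominated convergence, $\phi$ tends to a $U=0$ solution of the form ${\rm const}\cdot\sin(\alpha-st)\,e_\ell+o(1)$ at large $t$. Such solutions are exactly the span of $Q_\alpha$. Continuous dependence on initial data carries the convergence from $t_0$ to any $y$, and compactness gives Eq. (B3).

For real solutions, $\arg\det A=-\frac12\arg\det C$ modulo $\pi$. By Eq. (B3), the continuous branches of $\arg\det A$ for $Q_b$ and $Q_\alpha$ therefore differ in the limit by a multiple of $\pi$. This multiple is independent of $y$ and $\lambda D$.

**4. The limiting staircase.** For $|w|\le1$, replace the first column of $P$ by $P_\ell-w\bar P_\ell$ and call the result $P(w)$. Its flux is $s(1-|w|^2)e_\ell e_\ell^T\ge0$. The other columns are real, so at the wall

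$$
\det P(w)=(1-we^{-2i\delta})\det P .
$$

Continuity in $w$ gives $\Theta[P(w)]=\delta+{\rm Arg}(1-we^{-2i\delta})$. Since $Q_\alpha$ is $P(e^{-2i\alpha})$ with its first column multiplied by $e^{i\alpha}/2i$,

$$
\Theta[Q_\alpha]=\alpha-\frac\pi2+\delta+{\rm Arg}\big(1-e^{-2i(\alpha+\delta)}\big)=\pi\Big\lfloor\frac{\alpha+\delta}{\pi}\Big\rfloor .
$$

Combine this with Eqs. (B2) and (B3). For large $b$, outside arbitrarily small neighborhoods of the steps,

$$
\mathcal N(b)=\Big\lfloor\frac{s\ln b+\alpha_U+\delta}{\pi}\Big\rfloor+n_0,
$$

where the integer $n_0$ is independent of $R$ and $\lambda D$. As $\mathcal N$ is nondecreasing in $b$, this locates its $n$th jump. Absorbing $n_0\pi$ into $\alpha_U$ gives Eq. (7). ∎

## Appendix C: The Jost matrix

We read the connection coefficients from the large-order behavior of a Frobenius series, as in the method of Schäfke and Schmidt for Fuchsian equations [14].

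Set $U=0$ and $y=\bar\omega\eta$ or $y=\omega\eta$. Equation (2) becomes

$$
\vartheta^2p=(N^2+16\eta^4+\varepsilon\eta D)\,p,\tag{C1}
$$

with $\varepsilon=\bar\omega\lambda$ or $\omega\lambda$, respectively. Write the solution that starts as $\eta^{\nu_L}e_L$ in the form

$$
p_L=\Gamma\Big(1+\frac{\nu_L}2\Big)\sum_{n\ge0}\eta^{z_n}\,\gamma(z_n+4)^{-1}v_n,\qquad z_n=\nu_L+n .
$$

Because $16\gamma(z+4)=(z^2-N^2)\gamma(z)$, Eq. (C1) is equivalent to

$$
v_n=v_{n-4}+\varepsilon\,T(z_n)\,v_{n-1},\qquad v_0=e_L,\qquad v_{n<0}=0 .
$$

Assumption 3 keeps every $T(z_n)$ with $n\ge1$ finite. Since $\beta_L<\infty$, the vectors $v_n$ converge along each residue class modulo 4. Iterating the recurrence shows that the four limits add up to $F(\varepsilon)e_L$ of Eq. (4).

In every channel, $\gamma(z+4)=\Gamma(1+z/4)^2[1+O(1/z)]$. By Stirling's formula, the weights $\eta^{z}/\Gamma(1+z/4)^2$ form a Gaussian peak in $z/4$, centered at $\eta^2$ with width of order $\eta$. Along each residue class, their sum and the sum of their moduli are asymptotic to $e^{2\eta^2}/(2\sqrt\pi\,\eta)$. Hence

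$$
p_L=\Gamma\Big(1+\frac{\nu_L}2\Big)\frac{e^{2\eta^2}}{2\sqrt\pi\,\eta}\,\big[F(\varepsilon)e_L+o(1)\big].\tag{C2}
$$

At large $y$, the $U=0$ equation has the solutions

$$
\Phi_\pm=y^{-1}e^{\pm2iy^2}\Big[1\pm\frac{i\lambda D}{8y}+O(y^{-2})\Big].
$$

The coefficient of $1/y$ follows by substitution. In the variable $2y^2$ the equation has constant coefficients up to an integrable perturbation. The usual Liouville–Green construction [15] therefore makes these expansions valid and differentiable for $|\arg y|\le\pi/4$.

The solution $\Phi_+$ dominates on the ray $y=\bar\omega\eta$, and $\Phi_-$ dominates on $y=\omega\eta$. Thus Eq. (C2) determines both coefficients of $P$. At the wall,

$$
P=\frac{R}{2\sqrt\pi}\Big[e^{i(\chi+\lambda RD/8)}\mathcal A+e^{-i(\chi+\lambda RD/8)}\mathcal B+O(R^2)\Big]\Gamma\Big(1+\frac N2\Big),\tag{C3}
$$

where $\mathcal A=F(\bar\omega\lambda)e^{-i\pi N/4}$ and $\mathcal B=F(\omega\lambda)e^{i\pi N/4}$.

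Equating the flux at $y\to0$ and $y\to\infty$ gives

$$
\mathcal A^\dagger\mathcal A-\mathcal B^\dagger\mathcal B=2\sinh(\pi s/2)\,e_\ell e_\ell^T .
$$

As in Appendix B, it follows that $\mathcal A$ is invertible and that $S=\mathcal B\mathcal A^{-1}$ is a contraction.

Up to relative errors $O(R^2)$, the matrices $A$ and $B$ of Appendix B equal $4/R^2$ times the first and second terms of Eq. (C3). Inserting them into Eq. (B1) yields Eq. (8). The convergence is locally uniform in $\lambda D$, so the branch of $\arg\det F$ is the one continued from $\lambda=0$. ∎

## Appendix D: Expansion coefficients

**First order.** Write $F=1+\varepsilon F_1+\dots$, and put $\nu=\nu_L$, $\nu'=\nu_{L'}$. The $k=1$ term of Eq. (4) is a ${}_2F_1$ series at unit argument. Gauss's theorem gives

$$
(F_1)_{L'L}=\frac{\sqrt\pi}{16}\,D_{L'L}\,
\frac{\Gamma\big(\frac{1+\nu+\nu'}4\big)\,\Gamma\big(\frac{1+\nu-\nu'}4\big)}{\Gamma\big(\frac{3+\nu+\nu'}4\big)\,\Gamma\big(\frac{3+\nu-\nu'}4\big)} .
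$$

In particular, $(F_1)_{LL}=D_{LL}Z(\nu_L)$. For $L>\ell$, the corresponding eigenvalue of $S$ is

$$
c=e^{i\pi\nu_L/2}\big[1+(\omega-\bar\omega)\lambda D_{LL}Z(\nu_L)\big]+O(\lambda^2),
$$

and $(\omega-\bar\omega)Z(\nu_L)=2iI_L$. The crossing is centered where $ce^{-2i\chi}$ is negative, which gives Eq. (10).

**Second order.** Let $p$ be the matrix with columns $p_L$. For small $\varepsilon$ it is invertible at all $\eta>0$, and $\Lambda=(\vartheta p)p^{-1}$ satisfies

$$
\vartheta\Lambda+\Lambda^2=N^2+16\eta^4+\varepsilon\eta D,\qquad \Lambda(0)=N .
$$

Expand $\Lambda=\Lambda_0+\varepsilon\Lambda_1+\varepsilon^2\Lambda_2+\dots$. By Eq. (C2),

$$
\ln\det F=\int_0^\infty{\rm Tr}(\Lambda-\Lambda_0)\,\frac{d\eta}{\eta}.
$$

Introduce the modified Bessel functions $u_L=I_{\nu_L/2}(2\eta^2)$ and $w_L=\frac12K_{\nu_L/2}(2\eta^2)$, for which $\vartheta(w_L/u_L)=-u_L^{-2}$. With $\mathcal J_{LL'}=\int_0^\eta u_Lu_{L'}\,d\eta'$, the first two orders of the Riccati equation give

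$$
(\Lambda_1)_{LL'}=\frac{D_{LL'}\mathcal J_{LL'}}{u_Lu_{L'}},\qquad
\vartheta\big[u_L^2(\Lambda_2)_{LL}\big]=-u_L^2(\Lambda_1^2)_{LL}.
$$

Integrating by parts, symmetrizing in $L$ and $L'$, and integrating by parts again, we find

$$
\int_0^\infty{\rm Tr}\,\Lambda_2\,\frac{d\eta}\eta
=\frac12\sum_{L,L'}D_{LL'}^2\int_0^\infty\mathcal J_{LL'}^2\,\vartheta\Big(\frac{w_Lw_{L'}}{u_Lu_{L'}}\Big)\frac{d\eta}{\eta}
=-\sum_{L,L'}D_{LL'}^2X_{LL'},
$$

where $X_{LL'}=\int_0^\infty w_Lw_{L'}\mathcal J_{LL'}\,d\eta$. All boundary terms vanish.

To evaluate $X_{LL'}$, put $\sigma=\mu+\mu'$ and use the standard identities

$$
I_\mu(x)I_{\mu'}(x)=\sum_{k\ge0}\frac{\Gamma(\sigma+2k+1)\,(x/2)^{\sigma+2k}}{k!\,\Gamma(\mu+k+1)\Gamma(\mu'+k+1)\Gamma(\sigma+k+1)},
$$

$$
\int_0^\infty\Big(\frac x2\Big)^{\rho-1}K_\mu(x)K_{\mu'}(x)\,dx=\frac1{4\Gamma(\rho)}\prod_{\pm,\pm}\Gamma\Big(\frac{\rho\pm\mu\pm\mu'}2\Big).
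$$

Termwise integration with $\rho=\sigma+2k+1$ gives Eq. (15), whose terms decay as $k^{-3}$. Therefore

$$
\ln\det F=\varepsilon\sum_LD_{LL}Z(\nu_L)-\varepsilon^2\sum_{L,L'}D_{LL'}^2X_{LL'}+O(\varepsilon^3).
$$

Setting $\varepsilon=\bar\omega\lambda$, so that $\varepsilon^2=-i\lambda^2$, yields Eq. (14).

For a single channel, the substitution $\eta=\xi^2$ turns Eq. (C1) into a radial sextic oscillator. Up to normalization, $Z$ and $X_{LL}$ are then its first two spectral zeta values, known from the work of Voros and Watkins [16].
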